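# Simulating Feedback Control of Bose Gases up to the Threshold of Quantum Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a phase-space method, with a proven error bound, for measurement-based feedback on an interacting Bose gas. It modifies the truncated Wigner scheme of Zhu, Mehdi, Hope and Haine by propagating the vacuum noise as a second field and subtracting its density. Trajectories remain unweighted and the cost doubles. If the interaction acts through monitored density modes, the entire measurement record is reproduced to total variation distance $8\Lambda\sqrt{N(1+N\Lambda)}$, where $N$ is the atom number and the dose $\Lambda$ is linear in time. This holds for any mixture of coherent states, any controller and any number of modes, whereas the error of the unmodified scheme can approach one as modes are added. In the mean-field scaling the error vanishes for all times $T\ll N^{1/3}$, far beyond the Ehrenfest time $\log N$. The range is optimal: the bound is attained up to a constant, and for $\Lambda=N^{-2/3+\delta}$ the simulation problem is BQP-hard.

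*Introduction*—A simulation of feedback cooling must follow many interacting modes, their quantum noise, and a controller that responds to that noise. Particle filters do so with weighted trajectories, which are expensive to sample [1]. Linear-quadratic-Gaussian models are efficient but describe small excitations of an existing condensate [2]. Zhu, Mehdi, Hope and Haine [3] removed the weights by applying the truncated Wigner approximation (TWA) to an equivalent coherent feedback scheme, and thereby simulated the cooling of a quasi-1D thermal gas. Their method was benchmarked on two modes and has no error bound. It also inherits the TWA requirement that atoms greatly outnumber modes [4], an obstacle for thermal clouds in three dimensions.

Rigorous semiclassical results concern evolution under a prescribed generator. For closed Bose gases the general bounds grow exponentially in time [5], although linear growth has been proved near a homogeneous condensate [6]. Hernández, Ranard and Riedel showed that decoherence extends the classical description to times of order $\hbar^{-1/2}$ [7]. Their bound needs diffusion in every phase-space direction, which density imaging does not supply, and it grows with the number of modes. Related work treats other norms, subelliptic diffusion and collective spins [8]. We know of no such bound for a many-mode gas inside a general feedback loop.

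In this Letter we modify the trajectories of Ref. [3] and prove a bound that is independent of the number of modes, the single-particle Hamiltonian, the time step and the feedback law. We then show that no efficient classical method can cover a polynomially larger range, unless classical computers can efficiently simulate quantum computers.

*Measurement and Feedback Model*—Consider bosons on $M$ grid sites in any dimension, with $\hat n_x=\hat a_x^\dagger\hat a_x$ and $\hbar=1$. A protocol has $J$ steps. Step $j$ starts with a one-body unitary, given by an $M\times M$ matrix $u_j$, which contains the kinetic energy, the trap and the feedback. An image $y\in\mathbb R^R$ is then taken, with Kraus operator

$$
\hat K(y)=(2\pi)^{-R/4}\exp\!\Big[-\tfrac14|y-2\hat C|^2-i\,\hat C\cdot k\hat C\Big],\qquad \hat C_\mu=\sum_x c_{\mu x}\hat n_x .\tag{1}
$$

The real matrix $c$ is the imaging kernel, and the first term is the homodyne measurement of Ref. [3] at small optical phase shift. The second term, with $k$ real and symmetric, is the interaction accumulated during the step.

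A *controller* chooses $u_j$, $c$ and $k$ as arbitrary measurable, possibly random, functions of the earlier images. It may be nonlinear, discontinuous or delayed. Inefficient detection and unobserved dephasing correspond to a controller that degrades or ignores images. One-body loss is a beam splitter onto extra empty sites.

Let $\lambda_j$ be constants such that, at step $j$ and for every record,

$$
\max_x\,[c^{T}(1+k^2)c]_{xx}\le\lambda_j,\qquad \Lambda=\sum_j\lambda_j .\tag{2}
$$

We call $\Lambda$ the *dose*. For continuous imaging with rate matrix $\Gamma$ and interaction $\frac12\sum V_{xx'}\hat n_x\hat n_{x'}$, a split step of length $\tau$ has $c=(\tau\Gamma)^{1/2}$ and $k=\frac12\Gamma^{-1/2}V\Gamma^{-1/2}$. Over a time $T$,

$$
\Lambda=T\max_x\big[\Gamma+\tfrac14V\Gamma^{-1}V\big]_{xx}.\tag{3}
$$

The structural assumption is therefore that the range of $V$ lies in that of $\Gamma$, where the inverse is taken. The interaction may be much stronger than the monitoring. The assumption holds for the Bose–Hubbard model with site-resolved imaging, and on any finite grid whose imaging kernel has no Fourier zeros. It also holds for a double well with interaction $V_0\hat J_z^2$ and $\hat J_z$ measured at rate $\gamma$, where $\Lambda=(\gamma+V_0^2/\gamma)T/4$.

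The initial state is any mixture $\mathbb E|\alpha\rangle\langle\alpha|$ of multimode coherent states. This includes the grand-canonical ideal gas at every temperature, however low the mode occupations. We put $N=\mathbb E\|\alpha\|^4/\mathbb E\|\alpha\|^2$. This is the mean atom number for a coherent state, and at most twice the mean for an ideal thermal gas.

*Vacuum-Subtracted Trajectories*—Each trajectory carries two fields. Initially $\phi=\alpha$ is drawn from the mixture, and $\chi$ is independent circular complex Gaussian noise with $\mathbb E\chi_x\chi_{x'}^*=\delta_{xx'}/2$. The density is

$$
n_x=|\phi_x+\chi_x|^2-|\chi_x|^2 .\tag{4}
$$

At step $j$, apply $u_j$ to both fields and compute the signal $s=cn$. Draw independent standard normal vectors $w,v\in\mathbb R^R$ and set

$$
y=2s+w,\qquad (\phi_x,\chi_x)\to e^{-i[c^T(v+2ks)]_x}\,(\phi_x,\chi_x).\tag{5}
$$

The image $y$ is passed to that trajectory's copy of the controller.

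If $|\chi_x|^2$ in Eq. (4) is replaced by its initial mean $1/2$, only $\phi+\chi$ is needed, and one recovers the scheme of Ref. [3] for this model. Equation (4) instead makes the fluctuation of the one-body density matrix linear in the Gaussian noise. Such sampling is known for closed systems from stochastic mean-field theory and the cluster TWA [9]. What is new here is its use in a feedback loop and the following guarantee.

*Error Bound for Arbitrary Feedback*—Let $P$ and $P_{\rm sim}$ be the exact and simulated laws of the whole record $(y_1,\dots,y_J)$. Their total variation distance $d_{\rm TV}$ is the largest error in the probability of any event. Let $\rho^{(1)}$ be the exact unconditional one-body density matrix at the end of the protocol.

**Theorem 1.** *Let $\Lambda\le1$ and $\varepsilon=\Lambda\sqrt{N(1+N\Lambda)}$. For all $M,R,J$ and every controller,*

$$
d_{\rm TV}(P,P_{\rm sim})\le 8\varepsilon,\tag{6}
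$$

$$
\big\|\rho^{(1)}-\mathbb E\,\phi\phi^\dagger\big\|_1\le\big(16\varepsilon+4\sqrt\Lambda\big)\operatorname{Tr}\rho^{(1)} .\tag{7}
$$

Equation (6) covers all multi-time statistics of the images, including structure below the atomic shot noise. Equation (7) controls the condensate fraction and the momentum distribution. For example, $N=10^6$ and $N\Lambda=4$ give $d_{\rm TV}<0.08$ on any grid. Because $d_{\rm TV}$ is lower semicontinuous under weak convergence, Eq. (6) passes to any continuous-time limit of the two laws.

The proof, given in the Appendix, views the gas in a frame that subtracts the *measured* mean-field potential. In that frame the interaction cancels exactly and leaves only additional dephasing. Fluctuations then grow diffusively, even when the mean-field dynamics are chaotic. Wiseman and Thomsen used this cancellation as a physical feedback scheme for a single-mode atom laser [10]. It is the converse of generating interactions by feedback, and an analogue of output injection in control theory [11]. We use it only as a change of variables, so it does not restrict the actual controller.

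*Scalability in Modes and Time*—Equation (6) is false without the subtraction in Eq. (4). Take a coherent state and one image of the population imbalance, with $k=0$ and $c_x=\pm\sqrt\Lambda$. The exact variance of $y$ is $1+4N\Lambda$, and Eq. (4) reproduces it. The unmodified scheme gives $1+4N\Lambda+M\Lambda$, because its signal contains $\sum_x\pm(|\chi_x|^2-\frac12)$. By the central limit theorem its image leaves every bounded interval as $M\to\infty$ at fixed $N$ and $\Lambda$. Its total variation error therefore tends to one, however small $\varepsilon$ is.

For the dependence on time, take the mean-field scaling $V,\Gamma\propto1/N$, in which the imaging resolves the atomic shot noise in a time of order one. Then $N\Lambda=\kappa T$ with $\kappa$ independent of $N$, and

$$
d_{\rm TV}\le 8\,(1+\kappa T)^{3/2}/\sqrt N .\tag{8}
$$

The simulation is thus asymptotically exact for $T\ll N^{1/3}$. If instead $T$ is fixed and $V\propto1/N$, Eq. (3) gives a vanishing error for measurement rates $N^{-4/3}\ll\gamma\ll N^{-2/3}$. With $1/N$ as the effective Planck constant, the lower end matches the $\hbar^{4/3}$ threshold known for isotropic diffusion without feedback [7,12].

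*Limits of Classical Simulation*—Theorem 1 is informative when $\Lambda\ll N^{-2/3}$. The next two results show that this scale limits both the present method and all others.

**Theorem 2.** *For each $\varepsilon_0\in(0,1]$ there are two-mode, three-image protocols with $N\to\infty$ and $\varepsilon\to\varepsilon_0$ for which $\liminf d_{\rm TV}(P,P_{\rm sim})\ge\varepsilon_0/40$.*

**Theorem 3.** *Fix $\delta>0$. Consider protocols with a coherent initial state, $k=0$, a polynomial-time controller, polynomially bounded $N,M,J$, and $\Lambda\le N^{-2/3+\delta}$. Estimating the final fraction $\rho^{(1)}_{xx}/N$ on a given site to within $1/10$ is BQP-hard.*

By Eq. (7), the same problem with $\Lambda\le N^{-2/3-\delta}$ and large $N$ is solved with high probability by a constant number of trajectories. Linear optics with adaptive non-Gaussian measurements is known to be universal [13]. The content of Theorem 3 is that universality begins at the exponent where Theorem 1 ends. It is a worst-case statement and does not say that a particular cooling protocol is hard.

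These results are analytical, and we report no simulations. They do not certify the particular runs of Ref. [3]. Its two-mode benchmark has $N=100$ and a dose of order one or more. In its quasi-1D run, the contact interaction has Fourier components that the blurred imaging barely sees, which makes Eq. (3) very large. Our model also applies the interaction together with each image, so it describes continuous or rapidly repeated imaging. Unmonitored interactions and initial states that are not mixtures of coherent states remain open.

## Appendix

*Notation and Elementary Bounds*—We first prove Theorem 1 for a deterministic controller and a single coherent state, so that $N=\|\alpha\|^2$. Following Hepp's method [5], write $\hat b=\hat a-\alpha$ and

$$
\hat{\mathcal N}=\sum_x\hat b_x^\dagger\hat b_x,\qquad \hat\Phi(f)=\hat b(f)+\hat b(f)^\dagger,\qquad \hat Q(g)=\sum_{xx'}g_{xx'}\hat b_x^\dagger\hat b_{x'},
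$$

where $\hat b(f)=\sum_x f_x^*\hat b_x$. For Hermitian matrices $g_\mu$ with $\sum_\mu g_\mu^2\le\lambda$,

$$
\|\hat\Phi(f)\Psi\|^2\le\|f\|^2\langle4\hat{\mathcal N}+2\rangle_\Psi,\qquad \sum_\mu\|\hat Q(g_\mu)\Psi\|^2\le\lambda\|\hat{\mathcal N}\Psi\|^2 .\tag{9}
$$

The first bound follows from $\hat b(f)^\dagger\hat b(f)\le\|f\|^2\hat{\mathcal N}$, and it also holds for $\hat b(f)-\hat b(f)^\dagger$. The second is the triangle inequality over particles in each number sector. We also use the comparison principle

$$
(D^2)'\le A+BD,\quad D(0)=0\quad\Longrightarrow\quad D\le\Big(\int A\Big)^{1/2}+\frac12\int B,\tag{10}
$$

valid for $A,B\ge0$. It holds because the right side is a strict supersolution after an arbitrarily small increase of $A$ and of its initial value.

All vectors below have finite moments of $\hat{\mathcal N}$ of every order, which justifies the differentiations. In the exact model this follows from conservation of atom number. In the other models each step is a displacement of Gaussian amplitude, possibly followed by a rotation that preserves $\hat{\mathcal N}$.

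*Removal of the Interaction*—Regard each row $c_\mu$ as a diagonal matrix. Define the record-dependent frame

$$
U_0=1,\qquad U_j=e^{-iy_j\cdot kc}\,u_jU_{j-1}.
$$

Completing the square in Eq. (1) gives

$$
e^{iy\cdot k\hat C}\hat K(y)=e^{iy\cdot ky/4}\,G(y-2\hat C),\qquad G(w)=(2\pi)^{-R/4}e^{-w\cdot(1+ik)w/4}.\tag{11}
$$

Drop the scalar phase. In the frame, step $j$ is then $G(y-2\hat C)$, with $\hat C_\mu$ now built from $\tilde c_\mu=(u_jU_{j-1})^\dagger c_\mu\,u_jU_{j-1}$. These are commuting Hermitian matrices fixed by the earlier record. So are $g=(1+k^2)^{1/2}\tilde c$, and Eq. (2) gives

$$
q:=\sum_\mu g_\mu^2\le\lambda_j .
$$

The squared Fourier transform of $G$, in the variable $\xi$ conjugate to $y/2$, is the normal density of covariance $1+k^2$. Let $\hat C$ and $\hat C'$ each be a commuting family, and let $\hat O$ not depend on $y$. Plancherel's theorem gives

$$
\int dy\,\big\langle G(y-2\hat C')\Psi',\hat O\,G(y-2\hat C)\Psi\big\rangle=\mathbb E_\xi\big\langle e^{-i\xi\cdot\hat C'}\Psi',\hat O\,e^{-i\xi\cdot\hat C}\Psi\big\rangle .\tag{12}
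$$

Here $\xi\cdot\tilde c=\beta\cdot g$, with $\beta$ standard normal.

In the same frame, the simulation step (5) reads

$$
y=2s+w,\qquad s_\mu=\langle\phi,\tilde c_\mu\phi\rangle+2\operatorname{Re}\langle\tilde c_\mu\phi,\chi\rangle,\qquad(\phi,\chi)\to e^{-i\xi\cdot\tilde c}(\phi,\chi),\tag{13}
$$

where $\xi=v+2ks-ky=v-kw$.

*An Intermediate Linear Model*—Replace $\hat C_\mu$ by

$$
\hat C'_\mu=\langle\alpha,\tilde c_\mu\alpha\rangle+\hat\Phi(\tilde c_\mu\alpha),
$$

keeping the same dependence of $\tilde c$ and $k$ on the record. These operators commute because $\langle\tilde c_\mu\alpha,\tilde c_{\mu'}\alpha\rangle$ is real. Call the resulting record law $P_{\rm lin}$.

The operator $G(y-2\hat C')$ describes a pointer with wavefunction $G$ that is coupled by $e^{-i\hat\xi\cdot\hat C'}$, with $\hat\xi=-2i\partial_w$, and then read out. The Wigner function of this pointer is the law of $(w,\xi=v-kw)$. For a fixed record, every coupling is a linear canonical transformation, under which Wigner functions evolve exactly classically (compare Ref. [14]). Hence $P_{\rm lin}$ is also the record law of the classical process

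$$
y=2s'+w,\qquad s'_\mu=\langle\alpha,\tilde c_\mu\alpha\rangle+2\operatorname{Re}\langle\tilde c_\mu\alpha,\chi+\zeta\rangle,\qquad\zeta\to\zeta-i\,\xi\cdot\tilde c\,\alpha,\tag{14}
$$

where $\chi$ is constant and $\zeta$ starts at zero. We compare $P$ with the quantum form of this model and $P_{\rm sim}$ with its classical form.

*Exact versus Linear Dynamics*—Let $\Psi$ and $\Psi'$ be the unnormalised conditional states of the exact and linear models. With the integral over records included in the norm, both are unit vectors. By Cauchy–Schwarz,

$$
d_{\rm TV}(P,P_{\rm lin})\le D_1:=\|\Psi-\Psi'\|.
$$

By Eq. (12), overlaps and moments after step $j$ are those of $e^{-i\beta_t\cdot\hat A}\Psi$ and $e^{-i\beta_t\cdot\hat A'}\Psi'$ at $t=1$. Here $\beta_t$ is a standard Brownian motion, whose average we also include in all norms, and

$$
\hat A'_\mu=\hat\Phi(g_\mu\alpha),\qquad\hat A_\mu=\hat A'_\mu+\hat Q(g_\mu).
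$$

A common scalar phase has been dropped. Use $\nu=N(\lambda_1+\dots+\lambda_{j-1}+t\lambda_j)$ as the clock, and put $h=\sqrt{\nu(\nu+1)}$. Then $\nu\le N\Lambda\le N$, and

$$
\int_0^\nu h^2\le\tfrac12\nu^2(\nu+1),\qquad\frac12\int_0^\nu\sqrt{4\nu'+2}\,d\nu'\le\nu\sqrt{(\nu+1)/2}.\tag{15}
$$

At the final time, $\nu^2(\nu+1)=N\varepsilon^2$.

Expectations in $\Psi$ evolve in $t$ under $\mathcal L=-\frac12\sum_\mu[\hat A_\mu,[\hat A_\mu,\cdot\,]]$. The canonical commutation relations give

$$
\mathcal L\hat{\mathcal N}=\langle\alpha,q\alpha\rangle+\tfrac12\hat\Phi(q\alpha)=\tfrac12\big[\hat a(q\alpha)+\hat a(q\alpha)^\dagger\big],
$$

$$
\mathcal L\hat{\mathcal N}^2=\{\hat{\mathcal N},\mathcal L\hat{\mathcal N}\}-\sum_\mu\big[\hat b(g_\mu\alpha)-\hat b(g_\mu\alpha)^\dagger\big]^2 .
$$

The record-averaged atom number stays equal to $N$. Hence $\langle\mathcal L\hat{\mathcal N}\rangle\le\lambda_jN$, and so $\langle\hat{\mathcal N}\rangle\le\nu$. Equation (9) then gives

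$$
\frac{d}{d\nu}\|\hat{\mathcal N}\Psi\|^2\le6\nu+2+\|\hat{\mathcal N}\Psi\|\sqrt{(4\nu+2)/N}.
$$

For the linear model the term $\frac12\hat\Phi(q\alpha)$ is absent from $\mathcal L\hat{\mathcal N}$, and so is the last term of this inequality. By Eqs. (10) and (15),

$$
\langle\hat{\mathcal N}\rangle_{\Psi},\ \langle\hat{\mathcal N}\rangle_{\Psi'}\le\nu,\qquad\|\hat{\mathcal N}\Psi'\|^2\le3\nu^2+2\nu,\qquad\|\hat{\mathcal N}\Psi\|\le\big(\sqrt3+\tfrac1{\sqrt2}\big)h\le\tfrac52h.\tag{16}
$$

The overlap obeys

$$
\frac d{dt}\langle\Psi',\Psi\rangle=\frac12\sum_\mu\big\langle\Psi',\big([\hat A'_\mu,\hat A_\mu]-\hat Q(g_\mu)^2\big)\Psi\big\rangle .
$$

The summed commutator equals $\hat b(q\alpha)-\hat b(q\alpha)^\dagger$. It is anti-Hermitian, so in the real part of its matrix element we may replace $\Psi$ by $\Psi-\Psi'$. Since $D_1^2=2-2\operatorname{Re}\langle\Psi',\Psi\rangle$, Eqs. (9) and (16) give

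$$
\frac{dD_1^2}{d\nu}\le\frac{5\sqrt3}{2}\,\frac{h^2}{N}+D_1\sqrt{(4\nu+2)/N}.
$$

Equations (10) and (15) yield

$$
D_1\le\Big[\big(5\sqrt3/4\big)^{1/2}+2^{-1/2}\Big]\varepsilon\le2.2\,\varepsilon .\tag{17}
$$

*Simulated versus Linear Dynamics*—In Eqs. (13) and (14), rotate the noises to

$$
\beta=(1+k^2)^{-1/2}(v-kw),\qquad w'=(1+k^2)^{-1/2}(w+kv).
$$

These are again independent standard normal vectors. In both models $y=(1+k^2)^{-1/2}(\eta-k\beta)$. Here $\eta=2\sigma+w'$ in the simulation and $\eta=2\sigma'+w'$ in the linear model, where $\sigma,\sigma'$ are $s,s'$ with $g$ in place of $\tilde c$. It therefore suffices to compare the laws of the histories of $(\beta,\eta)$. The fields $\phi$ and $\zeta$ are functions of the history, and we define both in both models.

Let $m$ be the initial Gaussian law of $\chi$, which is invariant under unitaries. Let $F$ and $F'$ be the square roots of the joint densities of the history and the current $\chi$ in the two models. The reference measure is Gaussian for $\beta$, Lebesgue for $\eta$, and $m$ for $\chi$. Then

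$$
d_{\rm TV}(P_{\rm sim},P_{\rm lin})\le D_2:=\|F-F'\|.
$$

Writing $G_0$ for $G$ at $k=0$, one step acts as

$$
F\to e^{-i\beta\cdot\hat\Omega}G_0(\eta-2\sigma)F,\qquad F'\to G_0(\eta-2\sigma')F',
$$

where $(e^{-i\beta\cdot\hat\Omega}F)(\chi)=F(e^{i\beta\cdot g}\chi)$.

The Hermite expansion identifies $L^2(m)$ with a Fock space of $2M$ oscillators, whose vacuum is the initial amplitude $F=1$. Let $\hat{\mathcal N}$ now denote its number operator. Multiplication by $2\operatorname{Re}\langle f,\chi\rangle$ is a field operator with vacuum variance $\|f\|^2$. The $\hat\Omega_\mu$ are the second quantisations of $g_\mu\oplus(-\bar g_\mu)$. Both bounds in Eq. (9) therefore apply.

Using Eq. (12) in the variable $\eta$, we interpolate the step by

$$
F_t=e^{-i\beta_t\cdot\hat\Omega}e^{-i\theta_t\cdot\sigma}F,\qquad F'_t=e^{-i\theta_t\cdot\sigma'}F',
$$

with independent Brownian motions $\beta_t,\theta_t$. The rotation commutes with $\hat{\mathcal N}$, and $\sum_\mu\|g_\mu\phi\|^2\le\lambda_jN$. So $F$ and $F'$ both obey the bounds stated for $\Psi'$ in Eq. (16).

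Put $\phi_t=e^{-i\beta_t\cdot g}\phi$, $\zeta_t=\zeta-i\beta_t\cdot g\alpha$ and $z=\phi_t-\alpha$. Because the $g_\mu$ commute, $\sigma$ is unchanged by the joint rotation of $(\phi,\chi)$, and $\sigma'$ is unchanged by $\zeta\to\zeta_t$. The heat equation in $(\beta,\theta)$ then gives

$$
\frac{dD_2^2}{dt}=\sum_\mu\operatorname{Re}\Big[\langle\Delta_\mu F'_t,\Delta_\mu F_t\rangle+\langle\hat\Omega_\mu F'_t,\hat\Omega_\mu F_t\rangle\Big],\tag{18}
$$

where the difference of the two signals is

$$
\Delta_\mu=\langle z,g_\mu z\rangle+2\operatorname{Re}\langle g_\mu\alpha,z-\zeta_t\rangle+2\operatorname{Re}\langle g_\mu z,\chi\rangle .
$$

In either model, the increments of $\beta$ are independent of the past. Itô's formula gives

$$
d\|z\|^2=\operatorname{Re}\langle q\alpha,\phi_t\rangle\,dt-2\sum_\mu\operatorname{Im}\langle g_\mu\alpha,z\rangle\,d\beta_\mu,
$$

$$
d(z-\zeta_t)=-\tfrac12q\phi_t\,dt-i\sum_\mu g_\mu z\,d\beta_\mu .
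$$

In the first equation the drift is at most $\lambda_jN$, and the quadratic variation grows at a rate of at most $4\lambda_jN\|z\|^2$. Hence $\mathbb E\|z\|^2\le\nu$ and $\mathbb E\|z\|^4\le3\nu^2$. In the second, the integrated drift has norm at most $\nu/(2\sqrt N)$, and the martingale has mean square at most $\nu^2/(2N)$. Hence

$$
2\sqrt N\,\big(\mathbb E\|z-\zeta_t\|^2\big)^{1/2}\le(1+\sqrt2)\,\nu .
$$

For the last term of $\Delta_\mu$ we use Eq. (9) together with the Cauchy–Schwarz estimate

$$
\big\langle\|z\|^2(4\hat{\mathcal N}+2)\big\rangle\le4\sqrt3\,\nu\sqrt{3\nu^2+2\nu}+2\nu\le12h^2 .
$$

Adding the three terms,

$$
\Big(\sum_\mu\|\Delta_\mu F_t\|^2\Big)^{1/2}\le\big(\sqrt3+1+\sqrt2+\sqrt{12}\big)\sqrt{\lambda_j}\,h\le\sqrt{58\lambda_j}\,h,
$$

and likewise for $F'_t$. The $\hat\Omega$ term in Eq. (18) is at most $3\lambda_jh^2$. Therefore $dD_2^2/d\nu\le61h^2/N$, and Eq. (15) gives

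$$
D_2\le\sqrt{61/2}\;\varepsilon\le5.6\,\varepsilon .\tag{19}
$$

*Completion of Theorem 1*—Equations (17) and (19) prove Eq. (6) for a coherent state. For Eq. (7), take a matrix $O$ with $\|O\|\le1$ and put $\tilde O=U_J^\dagger OU_J$. In the frame,

$$
\hat a^\dagger\tilde O\hat a-\alpha^\dagger\tilde O\alpha=\hat a^\dagger\tilde O\hat b+\hat b^\dagger\tilde O\alpha .
$$

By Cauchy–Schwarz and Eq. (16), its expectation has modulus at most $2N\sqrt\Lambda$. The same holds with $(\phi,z)$ in place of $(\hat a,\hat b)$. The quantity $\alpha^\dagger\tilde O\alpha$ is a function of the record bounded by $N$, so its means under $P$ and $P_{\rm sim}$ differ by at most $16N\varepsilon$. Taking the supremum over $O$ gives Eq. (7).

Random controllers are handled by fixing their randomness and averaging. For mixtures, note that $\varepsilon=\Lambda\sqrt{N+\Lambda N^2}$ is increasing and concave in $N$. Jensen's inequality gives Eq. (6), since $\mathbb E\|\alpha\|^2\le N$. Applied to the law of $\alpha$ weighted by $\|\alpha\|^2$, it gives Eq. (7). ∎

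*Tightness of the Bound*—Take $M=2$, $\alpha=\sqrt N e_1$ and $k=0$, and let $\Pi$ project on mode 2. Using beam splitters, measure the one-body observables $r\sigma_x$, $r\Pi$ and $r\sigma_x$ in turn, where $\sigma_x$ is the Pauli matrix. Let $N\to\infty$ with $\omega=Nr^3$ fixed. Then $\Lambda=3r^2$ and $\varepsilon\to\varepsilon_0=3^{3/2}\omega$. We compare the means of $e^{iY}$ for $Y=y_1+y_2-y_3$.

In the eigenbasis of $\hat C$ one checks that

$$
\int dy\,e^{ity}\hat K\hat\rho\hat K=e^{-t^2/2}\,\mathbb E_\xi\,e^{-i(\xi-t)\hat C}\hat\rho\,e^{i(\xi+t)\hat C},
$$

with $\xi$ standard normal. The exact mean is therefore $e^{-3/2}\,\mathbb E\exp[N(\langle e_1,Se_1\rangle-1)]$, where

$$
S=e^{ir(\xi_2+1)\Pi_+}e^{-ir(\xi_2-1)\Pi_-},\qquad\Pi_\pm=e^{ir(\xi_1\pm1)\sigma_x}\,\Pi\,e^{-ir(\xi_1\pm1)\sigma_x}.
$$

Since $\|\Pi_\pm e_1\|=|\sin r(\xi_1\pm1)|$,

$$
\langle e_1,Se_1\rangle=1+2ir^3(\xi_1^2+2\xi_1\xi_2+1)+O(r^4).
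$$

In the simulation, condition on the kicks $\xi_1,\xi_2$. Then

$$
Y=2Nr\big[\sin^2(r\xi_1)+\sin(2r\xi_1)\sin(r\xi_2)\big]+w_1+w_2-w_3+Y_\chi ,
$$

where $Y_\chi$ is a centred Gaussian of variance $O(Nr^4)\to0$. By dominated convergence the simulated mean tends to

$$
e^{-3/2}\,\mathbb E\,e^{2i\omega(\xi_1^2+2\xi_1\xi_2)}=e^{-3/2}(1-4i\omega+16\omega^2)^{-1/2},
$$

and the exact mean tends to $e^{2i\omega}$ times this. The two means differ by at most $2d_{\rm TV}$. For $\omega\le3^{-3/2}$ it follows that

$$
\liminf d_{\rm TV}\ge e^{-3/2}\sin\omega\;|1-4i\omega+16\omega^2|^{-1/2}\ge\varepsilon_0/40 .
$$

This proves Theorem 2. ∎

*Hardness beyond the Threshold*—We combine the preparation of cat states by measuring a squared quadrature [15] with one-bit teleportation [16]. Take a circuit of size $m$, acting on $|+\rangle$ states and built from single-qubit gates and $e^{i\pi\sigma_z\sigma_z/4}$. Deciding whether its first qubit ends with $\langle\sigma_x\rangle\ge0.98$ or $\langle\sigma_x\rangle\le-0.98$ is BQP-complete. We choose parameters $L$, $J$ and $B\ge L$, in that order, each polynomial in $m$.

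The initial state has $J$ empty work modes, $J$ reference modes of amplitude $B^3$, a spare mode with $99JB^6$ atoms, and an empty target site. Thus $N=100JB^6$. For a work mode $\hat b=(\hat x+i\hat p)/\sqrt2$, put $\hat X=B\hat x$ and $\hat P=\hat p/B$. For an unused reference mode write $\hat r=B^3+\hat d$, with $\hat d$ in its vacuum. Then

$$
\begin{aligned}
(\hat r^\dagger\hat b+\hat b^\dagger\hat r)/(\sqrt2B^2)&=\hat X+(\hat d^\dagger\hat b+\hat b^\dagger\hat d)/(\sqrt2B^2),\\
2\hat b^\dagger\hat b/B^2&=\hat P^2+(\hat x^2-1)/B^2,\\
(\hat b_1^\dagger\hat b_2+\hat b_2^\dagger\hat b_1)/B^2&=\hat P_1\hat P_2+\hat x_1\hat x_2/B^2 .
\end{aligned}\tag{20}
$$

The left sides are one-body operators. Ignore the remainders for the moment. We can then apply $e^{i\pi\hat P_1\hat P_2/4}$, and we can measure $\ell\hat X$ or $\ell\hat P^2$ for $\ell\le L$ at a dose of at most $4L^2/B^4$.

Encode $\sigma_z=\pm1$ in the wavefunctions $e^{-iX_0P-4L^2(P\mp1)^2}$, where the offset $|X_0|\le B$ is known to the controller. After normalisation, their overlap is $e^{-8L^2}$. Three operations are available, each with norm error $O(1/L)$.

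(i) *Preparation.* Measuring $\hat X/2$ on the vacuum gives a state proportional to $e^{-iX_0P-aP^2/2}$, with $a=(1/2+B^{-2})^{-1}$ and $X_0=ay/2$. Continue if $|X_0|\le B$, which has probability bounded below. Next measure $L\hat P^2$, which multiplies the state by $e^{-(y-2LP^2)^2/4}$. Accept if $|y-2L|\le1/L$, which has probability of order $L^{-2}$. Expanding about $P=\pm1$ shows that the accepted state is within $O(1/L)$ of the encoded $|+\rangle$. Rejected modes are discarded.

(ii) *Entangling gate.* On code states $P=\pm1+O(1/L)$ in mean square. Hence $e^{i\pi\hat P_1\hat P_2/4}$ acts as $e^{i\pi\sigma_z\sigma_z/4}$.

(iii) *Readout.* In the $X$ representation the code states are $e^{\pm i(X-X_0)}e^{-(X-X_0)^2/16L^2}$. Measuring $L\hat X$ determines $X$ to within $O(1/L)$, so the phases may be replaced by $e^{\pm i\theta}$ with $\theta=y/2L-X_0$. The measured mode then factors out, and the qubit is contracted with $\langle+|e^{i\theta\sigma_z}$. The remaining weight on $\theta$ is a Gaussian of width at least $2L$, which is uniform modulo $\pi$ up to exponentially small terms.

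Apply (ii) to a data qubit and a fresh $|+\rangle$, then apply (iii) to the data qubit. This moves the data to the fresh mode and applies $We^{i\theta\sigma_z}$, where $W=e^{-i\pi\sigma_x/4}$. The angle $\theta$ is known and independent of the data. Three such moves apply

$$
W^3e^{-i\theta_3\sigma_z}e^{i\theta_2\sigma_y}e^{i\theta_1\sigma_z}.
$$

By the Euler decomposition, this lies within $\epsilon$ of any prescribed gate, up to a phase, with probability at least a constant times $\epsilon^3$. After a failure the controller updates the prescribed gate and repeats.

Take $\epsilon$ to be a small multiple of $1/m$. By Markov's inequality, $O(m^4)$ moves complete the circuit except with small constant probability. Choosing $L$ as a large multiple of $m^4$ makes their total error small. Similarly, $J=O(m^4L^2)$ steps suffice for all preparation attempts. The protocol aborts if either budget is exceeded.

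We now restore the remainders in Eq. (20). Replace the real operations by ideal ones from first to last, so that each is compared on an ideal input. That input is the vacuum, the Gaussian state in (i), or a code state. On all of these, $\hat x$ and $\hat P$ have bounded fourth moments. Write $\hat C$ for a real generator and $\hat C_0$ for its ideal version. By Eq. (12), each error is controlled by Duhamel's bound

$$
\big\|(e^{-i\xi\hat C}-e^{-i\xi\hat C_0})\Psi\big\|\le|\xi|\sup_{|t|\le|\xi|}\big\|(\hat C-\hat C_0)e^{-it\hat C_0}\Psi\big\|,
$$

with $\xi$ standard normal for a measurement and $|\xi|=\pi/4$ for the gate. The three ideal flows shift $\hat P$ by $-t\ell$, shift $\hat x$ by $2t\ell\hat P/B$, and shift $\hat x_{1,2}$ by $t\hat P_{2,1}/B$, respectively. Since $\hat b=(\hat x+iB\hat P)/\sqrt2$, each operation has root-mean-square error $O(L^2/B)$. The total error is $O(JL^2/B)$, and the dose satisfies

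$$
\Lambda\le4JL^2/B^4=O(J^{5/3}L^2)\,N^{-2/3}.
$$

Taking $B$ to be a sufficiently high power of $JL$, depending on $\delta$, makes this error small and gives $\Lambda\le N^{-2/3+\delta}$.

Finally, apply (iii) to the first qubit. The event $\cos2\theta>0$ has ideal probability $\frac12+\langle\sigma_x\rangle/\pi$, and in that event the controller swaps the spare mode onto the target site. With all errors summing to less than $0.05$, the target fraction is above $3/4$ for a yes instance and below $1/4$ for a no instance. This proves Theorem 3. ∎
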